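# A quantum Shannon lower bound and its application to unassisted rate distortion of Gaussian sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a sharp lower bound on the von Neumann entropy of any ensemble of bosonic states that reproduces a random complex amplitude with a given mean square error. The bound holds for any number of modes and with an arbitrary ancilla. We apply it to lossy compression of the Gaussian (thermal) source without entanglement or free classical communication, a setting for which the general theory gives only regularized formulas. When the encoder knows the amplitudes, we obtain the rate distortion function for every mean photon number $N$ and every distortion $D$. When the encoder receives only the quantum states, we show that the function is $g((\sqrt N-\sqrt D)^2)$, where $g$ is the thermal entropy. The latter formula holds for all $D\le N$ if $N\le1.54$, and for small $D$ at every $N$.

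## I. Introduction

Classical rate distortion theory has a single-letter formula, an algorithm to evaluate it [1], and the Shannon lower bound, which gives the exact answer for the Gaussian source [2]. In quantum theory, a single-letter formula is available when the two parties share unlimited entanglement [3]. Hayashi [4] showed that the em algorithm computes this formula, and further algorithms are given in [5].

The original question, due to Barnum [6], allows no entanglement. Its general answer is a regularized entanglement of purification [3], [7], [8], that is, a limit of nonconvex minimizations over growing block lengths. Removing this limit is posed as an open problem in [7]. Additivity cannot remove it in general, because the entanglement of purification is not additive [9], even for classical-quantum states [10]. To our knowledge, no unassisted rate distortion curve has been determined, apart from cases that reduce to a classical reproduction.

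The closest results are the following. With free classical communication, the rate is a regularized entanglement of formation [7], [11]. That quantity has recently been shown to be additive for two qubits [12] and for two-mode Gaussian states [13]. It gives only a lower bound here, since it does not charge for classical bits. The Gaussian source was studied in [14] through the coherent information, which is also only a lower bound.

This paper solves the unassisted problem for the Gaussian source: completely for visible coding, and in the range stated in the abstract for blind coding. The main tool is a new entropy inequality. We prove it by examining a minimizer at an arbitrary block length. The optimality conditions force a sharp bound on the distortion of each mode, and we integrate this bound with respect to the Lagrange multiplier.

Several ingredients come from earlier work. The study of extremizers is standard for logarithmic Sobolev inequalities [15]. Our perturbation by weak observations resembles stochastic localization [16]. Our coordinates are those of the relative modular operator [17]. Splitting a visible code into classical and quantum parts follows [18].

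Section II defines the coding problem, and Section III states the entropy inequality. Section IV derives the rate distortion functions, and Section V concludes. The appendices prove the inequality.

## II. Lossy coding of a bosonic source

### A. Notation

Logarithms are natural. Let $\mathcal H_n$ be the Fock space of $n$ modes, with annihilation operators $b_1,\dots,b_n$, number operator $\mathsf N=\sum_i b_i^\dagger b_i$, and coherent states $|\alpha\rangle$ for $\alpha\in\mathbb C^n$. The thermal state with mean photon number $q$ has entropy
$$g(q)=(1+q)\log(1+q)-q\log q .$$
Densities and the differential entropy $h(\alpha)$ refer to the measure $\prod_i d^2\alpha_i/\pi$. Thus a circular Gaussian variable of variance $N$ has entropy $\log(eN)$.

An *ensemble* consists of a random vector $\alpha\in\mathbb C^n$ with density $p$ and finite second moment, and a measurable family of states $\rho_\alpha$ on $\mathcal H_n\otimes\mathcal F$. Here $\mathcal F$ is any separable Hilbert space. We set
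$$\sigma=\mathbb E\rho_\alpha,\qquad d_i=\mathbb E\operatorname{Tr}\rho_\alpha(b_i-\alpha_i)^\dagger(b_i-\alpha_i).$$
All the $d_i$ vanish exactly when the modes are in the state $|\alpha\rangle$ almost surely.

### B. Visible and blind codes

The source emits $|\alpha\rangle$, where the $\alpha_i$ are independent circular Gaussian variables of variance $N>0$. A code has a finite-dimensional memory $M$ and a decoding channel from $M$ to $\mathcal H_n$.

- A *visible* encoder assigns a state on $M$ to each $\alpha$.
- A *blind* encoder is a channel applied to $|\alpha\rangle$.

The rate is $\frac1n\log\dim M$, so classical messages are charged as well. The distortion is $\frac1n\sum_i d_i$. Let $R_{\rm v}(N,D)$ and $R_{\rm b}(N,D)$ be the infima of the asymptotic rates of visible and blind codes with asymptotic distortion at most $D$. Clearly $R_{\rm v}\le R_{\rm b}$. Both vanish for $D\ge N$, since the decoder can output the vacuum.

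Purify the thermal state by a two-mode squeezed state with reference mode $a$, and put $t=\sqrt{N/(N+1)}$. Heterodyning the reference prepares our source. It follows that $R_{\rm b}$ is the unassisted quantum rate distortion function of [7] for the distortion observable $(b-ta^\dagger)^\dagger(b-ta^\dagger)$.

## III. Quantum Shannon lower bound

For $\ell>0$, define
$$q=\frac1{e^\ell-1},\quad \kappa=q\ell,\quad c=\frac1\ell-q,\quad \lambda=\frac{\ell^2}{e^\ell-1-\ell},\quad \gamma=\log\big(q(1+q)\ell^2\big). \tag{1}$$
The map $\ell\mapsto\lambda$ is a decreasing bijection from $(0,\infty)$ onto $(0,2)$. Direct calculation gives
$$1-\kappa=\ell c,\qquad \lambda=\frac\kappa c=\frac1c-\ell,\qquad \frac{d\gamma}{d\lambda}=\frac1\lambda-c,\qquad \lim_{\lambda\to0}(\gamma-\log\lambda)=0. \tag{2}$$

**Theorem 1.** *For every $n$, every ensemble, and all $\ell_1,\dots,\ell_n>0$,*
$$S(\sigma)\ \ge\ h(\alpha)+\sum_{i=1}^n(\gamma_i-\lambda_id_i). \tag{3}$$
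*Equality holds when the $\alpha_i$ are independent circular Gaussian variables of variances $1/(q_i\ell_i^2)$ and $\rho_\alpha$ is the coherent state with amplitudes $\kappa_i\alpha_i$.*

The inequality is proved in Appendix A. In the stated equality case, $S(\sigma)=\sum_i g(q_i)$ and $\lambda_id_i=1-\kappa_i$. Equality then follows from $g(q)=\log(1+q)+\kappa$.

Letting $\ell_i\to0$ gives $S(\sigma)\ge h(\alpha)-2\sum_id_i$. At zero distortion this is the Berezin–Lieb inequality [19].

To apply (3) to a code, dilate the decoder to an isometry $M\to\mathcal H_n\otimes\mathcal F$, so that $S(\sigma)\le\log\dim M$. Hence any memoryless source of coherent states whose amplitude has a density and finite variance needs rate at least
$$h(\alpha_1)+\sup_{\ell>0}(\gamma-\lambda D).$$

## IV. Rate distortion of Gaussian sources

Throughout this section, $q_D=(\sqrt N-\sqrt D)^2$ and
$$P(q)=\frac1{q\log^2(1+1/q)}.$$

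### A. Visible coding

**Theorem 2.** *For all $N>0$ and $0\le D<N$,*
$$R_{\rm v}(N,D)=\min_{0<q\le q_D}\Big[g(q)+\log\frac{N}{(\sqrt D+\sqrt q)^2}\Big]. \tag{4}$$
*If $N\le P(q_D)$, the minimum is attained at $q_D$ and equals $g(q_D)$. Otherwise it is attained at a solution of $(\sqrt D+\sqrt q)^2=P(q)$.*

*Proof.* **Step 1 (converse).** If $N\le P(q_D)$, choose $q=q_D$ and $s=\sqrt{P(q)/N}\ge1$. Otherwise choose $s=1$ and $q\in(0,q_D)$ with $\sqrt{P(q)}-\sqrt q=\sqrt D$. Such a $q$ exists because the left side tends to infinity as $q\to0$ and is below $\sqrt D$ at $q_D$. In both cases,
$$\sqrt D+(s-1)\sqrt N=\sqrt{P(q)}-\sqrt q=(1-\kappa)\sqrt{P(q)}.$$

Apply Theorem 1 to the dilated outputs of a code, labelled by $s\alpha$ in place of $\alpha$. By the triangle inequality, their asymptotic distortion is at most $(\sqrt D+(s-1)\sqrt N)^2$. The asymptotic rate is therefore at least
$$\log(es^2N)+\gamma-\lambda\big(\sqrt D+(s-1)\sqrt N\big)^2. \tag{5}$$
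This equals $g(q)+\log(s^2N/P(q))$, which is the expression in (4) at the chosen $q$.

**Step 2 (achievability).** Fix $q\in(0,q_D]$ and $\epsilon>0$. Put $N'=(\sqrt D+\sqrt q)^2\le N$ and $\tau=\sqrt{q/N'}$. By Shannon's theorem [2], a classical code of rate $\log(N/N')+\epsilon$ gives a reproduction $\hat\alpha$ with $|\alpha-\hat\alpha|^2\le n(N'+\epsilon)$ with probability tending to one. When this fails, the encoder sends a flag and the decoder outputs the vacuum. By Cauchy–Schwarz, this adds $o(n)$ to the total distortion.

Otherwise put $\zeta=\tau(\alpha-\hat\alpha)$, so that $|\zeta|^2\le n(q+\epsilon)$. The encoder sends the classical index and the normalized projection $\phi$ of $|\zeta\rangle$ onto $\{\mathsf N\le J\}$, where $J=\lceil n(q+2\epsilon)\rceil$. This subspace has dimension $\binom{n+J}{n}\le e^{ng(J/n)}$. The decoder displaces by $\hat\alpha$.

If $X$ is Poisson with mean $|\zeta|^2$, then
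$$\sum_i\|(b_i-\zeta_i)\phi\|^2=|\zeta|^2\Pr[X=J\mid X\le J]=o(n)$$
uniformly in $\zeta$, by Chebyshev's inequality. The asymptotic distortion is thus at most $(1-\tau)^2(N'+\epsilon)\le D+\epsilon$. Letting $\epsilon\to0$ completes the proof. ∎

### B. Blind coding

**Theorem 3.** *If $0\le D<N\le P(q_D)$, then*
$$R_{\rm b}(N,D)=g\big((\sqrt N-\sqrt D)^2\big). \tag{6}$$
*The condition holds for every $D<N$ when $N\le\min_qP(q)=1.544\ldots$. For any $N\ge1$, it holds when $D\le(\sqrt N-\sqrt{N-1})^2$.*

*Proof.* The converse follows from Theorem 2. For $q=q_D$, the code in Step 2 above has $N'=N$, and we may take $\hat\alpha=0$. A blind encoder obtains $|\tau\alpha\rangle$ with a beam splitter. It then measures whether $\mathsf N\le J$, and substitutes the vacuum on failure. The failure probability tends to zero, so the same estimates apply. The last assertion follows from $P(q)\ge1+q$. ∎

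For example, $R_{\rm b}(1,1/4)=g(1/4)\approx0.626$. Classical quantization of known amplitudes at the same distortion needs rate $\log4\approx1.386$.

### C. Correlated modes

**Theorem 4.** *Suppose each source letter consists of $m$ modes whose amplitudes are circular Gaussian, with covariance eigenvalues $N_1,\dots,N_m>0$. The optimal visible rate per letter, at total distortion $D$ per letter, is*
$$\min\Big\{\sum_jR_{\rm v}(N_j,D_j)\ :\ D_j\ge0,\ \sum_jD_j\le D\Big\}.$$

*Proof.* A passive linear transformation diagonalizes the covariance and preserves the total distortion. Coding the eigenmodes separately gives achievability.

For the converse, pass to a subsequence of codes along which the distortion of each eigenmode converges to some $D_j$. Apply Theorem 1 with parameters $(q_j,s_j)$ chosen separately for each eigenmode. The resulting bound is a sum of terms (5). If $D_j<N_j$, the earlier choice makes the term equal to $R_{\rm v}(N_j,D_j)$. If $D_j\ge N_j$, take $s_j^2N_j=P(q_j)$ and let $q_j\to0$. The term then tends to zero. ∎

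## V. Conclusion

We have proved a sharp quantum Shannon lower bound and used it to remove the regularization from the unassisted rate distortion problem for Gaussian sources. An optimal visible code quantizes the amplitude classically, attenuates the residual, and compresses the attenuated state. Whenever the classical stage is unnecessary, this code can be run blindly and is optimal among blind codes too.

Two problems remain open. For blind coding with $N>P(q_D)$, which occurs only for $N>1.54$ and intermediate distortions, (4) is only a lower bound. Also, our argument uses the bosonic commutation relation, and it does not settle Barnum's problem for qubit sources.

## Appendix A. Proof of Theorem 1

Put $\varphi(x)=(e^x-1)/x$. At $x=-\infty$, functions of $x$ are understood as limits. We need the following scalar inequality, which is proved in Appendix B.

**Lemma 1.** *For each $\ell>0$ there are $\beta,\nu>0$ and $\theta\in(0,1)$, with $\beta\kappa\le c/2$, such that for all $x\in[-\infty,\infty)$,*
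$$\varphi(x)-1\le\nu(e^x-1)+\beta\Big[\frac1{\varphi(-x)}-1+(1-\kappa)^2-\chi(x)\Big], \tag{7}$$
*where*
$$\chi(x)=\frac{c^2(x-\ell)^2}{1-\theta+\theta e^{-x}}.$$
*Equality holds at $x=\ell$.*

**Step 1: Reduction to finite dimension.** We may assume that $S(\sigma)$, $h(\alpha)$ and all $d_i$ are finite. Condition on $|\alpha|\le r$. By concavity, the new average state has entropy at most $S(\sigma)/\Pr[|\alpha|\le r]$. The other terms of (3) converge as $r\to\infty$. So we may assume that $\alpha$ is bounded. Note that $\operatorname{Tr}\sigma\mathsf N<\infty$.

Let $\Pi$ be the product of the projection onto $\{\mathsf N\le L\}$ and a finite-rank projection on $\mathcal F$. Replace $\rho_\alpha$ by
$$\Pi\rho_\alpha\Pi+\operatorname{Tr}[(1-\Pi)\rho_\alpha]\,\rho_0,$$
where $\rho_0$ is a fixed pure state with no photons. The entropy of the average increases by at most the binary entropy of $\operatorname{Tr}\sigma\Pi$. Since $\Pi$ commutes with $\mathsf N$, the distortions converge as $\Pi\uparrow1$.

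We therefore fix a finite-dimensional $\mathcal F$ and put $\mathcal K_L=\{\mathsf N\le L\}\otimes\mathcal F$. This space is invariant under each $b_i$. Call an ensemble *admissible* if it is supported on some $\mathcal K_L$ and $\mathbb E|\alpha|^6<\infty$. For $\boldsymbol\lambda\in(0,2)^n$, let $V(\boldsymbol\lambda)$ be the infimum over admissible ensembles of
$$F_{\boldsymbol\lambda}=S(\sigma)-h(\alpha)+\sum_i\lambda_id_i .$$
We must show that $V(\boldsymbol\lambda)\ge\sum_i\gamma_i$.

**Step 2: Reduction to a distortion bound.** The heterodyne outcome $y$ satisfies $\mathbb E|y_i-\alpha_i|^2=d_i+1$. Holevo's bound gives $S(\sigma)\ge h(\alpha)-h(\alpha-y)$. Gibbs' inequality gives $h(\alpha-y)\le\sum_i[\lambda_i(d_i+1)-\log\lambda_i]$. Hence
$$V(\boldsymbol\lambda)\ge\sum_i(\log\lambda_i-\lambda_i). \tag{8}$$

In the remaining steps we construct, for each $\boldsymbol\lambda$, a minimizing sequence such that
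$$\liminf d_i\ge\frac1{\lambda_i}-c_i\quad\text{for every } i. \tag{9}$$
This suffices. The function $V$ is finite and concave. By (9) and (2), its left derivative in $\lambda_i$ is at least $d\gamma_i/d\lambda_i$. Thus $V-\sum_i\gamma_i$ is nondecreasing in each coordinate. By (8) and (2), its lower limit as $\boldsymbol\lambda\to0$ is nonnegative.

**Step 3: The minimizing sequence.** Put $\delta=L^{-1/2}$ and
$$\mathcal M=1+\operatorname{Tr}\sigma\mathsf N^3+\mathbb E|\alpha|^6.$$
We minimize $F_{\boldsymbol\lambda}+\delta\mathcal M$ over ensembles on $\mathcal K_L$.

A minimizer exists. By (8), $\mathcal M$ is bounded along a minimizing sequence, so the matrix-valued measures $p(\alpha)\rho_\alpha$ have a weakly convergent subsequence. Along it, $\sigma$ and the $d_i$ converge. Both $\mathcal M$ and $-h(\alpha)=D(p\|e^{-|\alpha|^2})-\mathbb E|\alpha|^2$ are lower semicontinuous along it.

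The minimum values tend to $V(\boldsymbol\lambda)$ as $L\to\infty$. Consequently, the minimizers satisfy
$$F_{\boldsymbol\lambda}\to V(\boldsymbol\lambda),\qquad \delta\mathcal M\to0.$$
Their distortions are bounded, by (8) applied at $\boldsymbol\lambda/2$. Below, $o(1)$ refers to $L\to\infty$, and constants in $O(\cdot)$ do not depend on $L$. Each perturbation is differentiated at fixed $L$.

**Step 4: Coordinates.** Fix a mode $i$, and drop the index from $b_i$ and from the parameters (1). Regard $\psi(\alpha)=\sqrt{p(\alpha)\rho_\alpha}$ as a unit vector in $\mathcal K_L\otimes\mathcal A$, where $\mathcal A=L^2(\mathbb C^n)\otimes\overline{\mathcal K_L}$. Functions of $\alpha$ act on $\mathcal A$ by multiplication. Put
$$u=\alpha_i\psi,\qquad v=b\psi,\qquad T=\operatorname{Re}\langle v,u-v\rangle,$$
so that $d_i=\|u-v\|^2$.

Take a Schmidt decomposition $\psi=\sum_l\sqrt{\sigma_l}\,|l\rangle|\tilde l\rangle$, and complete $\{|l\rangle\}$ to a basis of $\mathcal K_L$. All sums below run over pairs $(k,l)$ with $\sigma_l>0$, and $x$ stands for $\log(\sigma_k/\sigma_l)\in[-\infty,\infty)$.

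For $f\in L^2(p)$, the coefficient of $f\psi$ along $|k\rangle|\tilde l\rangle$ is
$$f_{kl}=\langle k|\mathbb E[f\rho_\alpha]|l\rangle/\sqrt{\sigma_l}.$$
It vanishes when $x=-\infty$, and we omit such terms from sums containing $f_{kl}$. We write $u_{kl}$ for $f=\alpha_i$. The vector $v$ lies in the span of the $|k\rangle|\tilde l\rangle$, with coefficients $v_{kl}=\langle k|b|l\rangle\sqrt{\sigma_l}$. Hence $\langle f\psi,v\rangle=\sum\overline{f_{kl}}v_{kl}$.

Bessel's inequality for $f\psi$ and for $\bar f\psi$ gives
$$\sum|f_{kl}|^2\le\mathbb E|f|^2,\qquad\sum e^{-x}|f_{kl}|^2\le\mathbb E|f|^2. \tag{10}$$
Also $\sum e^x|v_{kl}|^2\le\operatorname{Tr}\sigma bb^\dagger=\|v\|^2+1$, that is,
$$\sum(e^x-1)|v_{kl}|^2\le1. \tag{11}$$

Finally, let
$$\mu(\alpha)=\operatorname{Tr}\rho_\alpha b,\qquad \xi=\mu-\kappa\alpha_i,\qquad w=v-\kappa u.$$
The projections of $v$ and $w$ onto $\{f\psi:f\in L^2(p)\}$ are $\mu\psi$ and $\xi\psi$. Therefore
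$$\langle\xi\psi,w\rangle=\mathbb E|\xi|^2,\qquad \mathbb E|\mu|^2=\|v\|^2-\|w\|^2+\mathbb E|\xi|^2. \tag{12}$$
Since $|\mu|^2\le\operatorname{Tr}\rho_\alpha\mathsf N$, the sixth moments of $\mu$ and $\xi$ are $O(\mathcal M)$.

**Step 5: First-order conditions.** Relabel $\alpha_i$ as $(1+t)\alpha_i$. This leaves $\sigma$ unchanged and adds $2\log(1+t)$ to $h(\alpha)$. Stationarity at $t=0$ gives
$$\operatorname{Re}\langle u,u-v\rangle=\frac1\lambda+o(1),\qquad\text{hence}\qquad d_i=\frac1\lambda-T+o(1). \tag{13}$$
In particular, $T$ is bounded, and (9) is equivalent to $T\le c+o(1)$.

Next, conjugate $\rho_\alpha$ by $e^{tA(\alpha)}$, where $A(\alpha)$ is the compression of $\xi b^\dagger-\bar\xi b$ to $\mathcal K_L$. This leaves $p$ unchanged. Zero eigenvalues of $\sigma$ move only to second order in $t$, so the derivative of $S(\sigma)$ at $t=0$ is
$$2\operatorname{Re}\sum x\,\overline{\xi_{kl}}v_{kl}.$$

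Without the compression, the derivative of $\sum_j\lambda_jd_j$ would be $2\lambda\operatorname{Re}\langle\xi\psi,v-u\rangle$. The compression removes the component $\xi b^\dagger\psi^{(L)}$ of the variation, where $\psi^{(L)}$ is the part of $\psi$ with $\mathsf N=L$. In the derivative, this component pairs only with $-\sum_j\lambda_j\alpha_jb_j^\dagger\psi^{(L)}$. Since $\|\psi^{(L)}\|^2\le\mathcal M/L^3$, the resulting error is
$$O\big(L\,(\mathbb E|\xi|^2|\alpha|^2)^{1/2}\|\psi^{(L)}\|\big)=O(L^{-1/2}\mathcal M)=o(1).$$
By Hölder's inequality, the derivative of $\delta\mathcal M$ is
$$O\big(\delta\,\mathbb E[|\xi|\operatorname{Tr}\rho_\alpha(\mathsf N+1)^{5/2}]\big)=O(\delta\mathcal M).$$

Stationarity thus gives $\operatorname{Re}\sum x\overline{\xi_{kl}}v_{kl}+\lambda\operatorname{Re}\langle\xi\psi,v-u\rangle=o(1)$. By (2), $w=c[\lambda(v-u)+\ell v]$. Hence
$$\mathbb E|\xi|^2=c\operatorname{Re}\sum(\ell-x)\overline{\xi_{kl}}v_{kl}+o(1).$$
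Write $\mathbb E|\xi|^2=2\mathbb E|\xi|^2-\mathbb E|\xi|^2$. Use the last identity on the first term and (10) on the second:
$$\begin{aligned}\mathbb E|\xi|^2&\le\sum\Big[2c(\ell-x)\operatorname{Re}\overline{\xi_{kl}}v_{kl}-(1-\theta+\theta e^{-x})|\xi_{kl}|^2\Big]+o(1)\\&\le\sum\chi(x)|v_{kl}|^2+o(1).\end{aligned} \tag{14}$$

**Step 6: Second-order conditions.** Let $G$ be either $\alpha_i$ or $b$. For the four fourth roots of unity $z$, the operators
$$W_z=\tfrac12(1+\epsilon\bar zG)(1+\epsilon^2G^\dagger G)^{-1/2}$$
satisfy $\sum_zW_z^\dagger W_z=1$. Apply this measurement to $\psi$. On outcome $z$, relabel $\alpha_i$ as $\alpha_i+\epsilon rz$, where $r=\operatorname{Re}\langle G\psi,v-u\rangle$. Each outcome gives an admissible ensemble on $\mathcal K_L$, so the average of $F_{\boldsymbol\lambda}+\delta\mathcal M$ cannot decrease. We compute the coefficient of $\epsilon^2$ in the average change of each term. The terms of order $\epsilon$ cancel.

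*Von Neumann entropy.* The unnormalized average state on outcome $z$ has the spectrum of
$$\tfrac14\big[\sigma+\epsilon(\bar zX_\epsilon+zX_\epsilon^\dagger)\big].$$
Here $X_\epsilon$ is supported on the support of $\sigma$ and converges to $X$, where $X=\mathbb E[\alpha_i\rho_\alpha]$ for $G=\alpha_i$ and $X=\sigma^{1/2}b\sigma^{1/2}$ for $G=b$. The Hessian of the entropy gives the coefficient
$$|\langle\psi,G\psi\rangle|^2-\sum_{\sigma_k,\sigma_l>0}|X_{kl}|^2\,\frac{\log\sigma_k-\log\sigma_l}{\sigma_k-\sigma_l},$$
where the quotient is $1/\sigma_k$ if $\sigma_k=\sigma_l$. The sum equals $\sum|u_{kl}|^2/\varphi(x)$ for $G=\alpha_i$, and $\sum|v_{kl}|^2/\varphi(-x)$ for $G=b$.

*Differential entropy.* The term $-h(\alpha)$ increases on average by $I(\alpha;z)$. To first order, $z$ has conditional probability $\frac14(1+2\epsilon\operatorname{Re}\bar zf)$, where $f=\alpha_i$ or $f=\mu$ respectively. The coefficient is $\mathbb E|f|^2-|\langle\psi,G\psi\rangle|^2$.

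*Distortion.* The measurement contributes nothing for $G=\alpha_i$. For $G=b$ it damps mode $i$ at unit rate, which contributes $T$ to $d_i$ and nothing to the other $d_j$. The relabelling contributes $-2r\operatorname{Re}\langle G\psi,v-u\rangle+r^2=-r^2$ to $d_i$.

*Penalty.* Since $r$ is bounded by (13), the coefficient is $O(\delta\mathcal M)$.

These expansions pass under the expectation by dominated convergence, because $\mathbb E|\alpha|^6<\infty$. We have $r=-1/\lambda+o(1)$ for $G=\alpha_i$, and $r=-T$ for $G=b$. Using (13), we obtain
$$\sum\frac{|u_{kl}|^2}{\varphi(x)}\le\|u\|^2-\frac1\lambda+o(1)=\operatorname{Re}\langle u,v\rangle+o(1), \tag{15}$$
$$\sum\frac{|v_{kl}|^2}{\varphi(-x)}-\mathbb E|\mu|^2\le\lambda T(1-T)+o(1). \tag{16}$$

**Step 7: Combining the conditions.** By (15) and completion of squares,
$$T\le2\operatorname{Re}\langle u,v\rangle-\sum\frac{|u_{kl}|^2}{\varphi(x)}-\|v\|^2+o(1)\le\sum(\varphi(x)-1)|v_{kl}|^2+o(1). \tag{17}$$
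By (13),
$$\|w\|^2=(1-\kappa)^2\|v\|^2-\kappa(2-\kappa)T+\kappa^2/\lambda+o(1).$$
Substituting this, (12) and (14) into (16) gives
$$\sum\Big[\frac1{\varphi(-x)}-1+(1-\kappa)^2-\chi(x)\Big]|v_{kl}|^2\le\lambda T(1-T)+\kappa(2-\kappa)T-\frac{\kappa^2}\lambda+o(1). \tag{18}$$

Now sum (7) with weights $|v_{kl}|^2$, and use (11), (17) and (18). This yields $T\le\Gamma(T)+o(1)$, where
$$\Gamma(T)=\nu+\beta\big[\lambda T(1-T)+\kappa(2-\kappa)T-\kappa^2/\lambda\big].$$
Equality in (7) at $x=\ell$, multiplied by $q$, reads $c=\nu+\beta\kappa(1-\kappa c)$. The right side equals $\Gamma(c)$. Moreover, $\Gamma$ is concave and $\Gamma'(c)=\beta\kappa(1/c-\kappa)\le1/2$. Hence
$$(1-\Gamma'(c))(T-c)\le o(1).$$
So $T\le c+o(1)$, which proves (9) and the theorem. ∎

## Appendix B. Proof of Lemma 1

We use the functions
$$E_k(x)=\sum_{j\ge0}\frac{x^j}{(j+k)!}=\int_0^1\frac{(1-s)^{k-1}}{(k-1)!}e^{sx}ds,$$
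$$K(x)=\frac{\frac x2\coth\frac x2-1}{x^2}=\sum_{j\ge1}\frac2{x^2+4\pi^2j^2},$$
$$I_t(x)=tE_2(x)-E_3(x)=\frac12\int_0^1(1-s)(s-1+2t)e^{sx}ds .$$
We have $K\le1/12$. Termwise differentiation, together with $\sum_j4(2\pi j)^{-4}=1/360$, gives
$$K''(x)-pK'(x)\ge-\frac{(1-px)_+}{360}\qquad(p,x\in\mathbb R). \tag{19}$$

**Step 1: Choice of the constants.** Put
$$K_0=K(\ell),\quad E=E_2(-\ell),\quad Q=\frac{2\cosh\ell-2-\ell^2}{\ell^4},\quad R=\frac{E_3(-\ell)}Q,\quad Y=1+\frac{2K_0}{c^2}.$$
Note that $c=\frac12-\ell K_0$ and $Y=(\ell-1+\kappa^2)/(1-\kappa)^2$. Define
$$\beta=\frac Q{2K_0+c^2},\quad\nu=E-\beta\kappa c,\quad\nu'=1-\nu-\beta\kappa(2-\kappa),\quad\theta=\frac{\frac52+(\frac12-R)Y}\ell .$$

Let $H(x)=\beta/\varphi(-x)+\nu e^x+\nu'-\varphi(x)$. Substitution gives
$$H(\ell)=H'(\ell)=0,\qquad H(0)=\beta\ell^2c^2,\qquad H'(0)=\beta\ell c^2(\ell\theta-2).$$
Therefore $H(x)(1-\theta+\theta e^{-x})-\beta c^2(x-\ell)^2$ has double zeros at $0$ and $\ell$. Subtracting from each term its linear Taylor polynomial at $0$ shows that this function equals $x^2U(x)$, where
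$$U(x)=\beta(K(x)-c^2)+(1-\theta)I_\nu(x)+\theta I_{\nu'}(-x).$$
In particular, $U(\ell)=U'(\ell)=0$. Once $0<\theta<1$ is known, (7) is equivalent to $U\ge0$.

**Step 2: Bounds on $\beta,\nu,\nu'$.** We have
$$0<\ell^{-2}-q(1+q)=-\frac{dc}{d\ell}=c(1-c)-2K_0 .$$
So $c$ decreases with $\ell$, and hence $\beta$ increases. Also $-dc/d\ell=K_0+\ell K'(\ell)\le K_0$, which gives $3K_0\ge c(1-c)$. Consequently,
$$\frac{\beta\kappa}E=\frac{c(1-c)-2K_0}{(1-c)(2K_0+c^2)}\le\frac1{2+c}.$$
Since $c-E=q\ell^2Q>0$ and $c<1/2$, we obtain
$$\beta\kappa\le\min\Big(\frac c2,\frac15\Big),\qquad\frac45E\le\nu\le E<c,\qquad\nu'\ge1-\frac{4E}{2+E}. \tag{20}$$

The quantity $E$ decreases with $\ell$, and equals $0.2838\ldots<2/7$ at $\ell=2$. Thus $\nu\le2/7$ and $\nu'\ge1/2$ for $\ell\ge2$. We also record that $\beta=0.347\ldots$ at $\ell=2$, and $\beta=3.55\ldots$ at $\ell=7$.

**Step 3: Bounds on $\theta$.** The quantity $R$ decreases with $\ell$. With $w_j=\ell^{2j}/(2j+4)!$, the series for $E_3$ and $Q$ give
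$$R=2-\frac\ell2+\frac{\sum_jjw_j}{\sum_jw_j}.$$
Since $(j+1)w_{j+1}\le\ell^2w_j/28$, the last term lies in $[0,\ell^2/28]$. We bound $\theta$ from below in three ranges.

- For $\ell\le9/2$, we have $R-\frac12\le(6-\ell)^2/24$ and $Y\le1+24/(6-\ell)^2$. Hence $\theta\ge\frac12-\frac\ell{24}$.
- For $9/2\le\ell\le8$, we have $R<1/2$. Hence $\theta\ge5/16$.
- For $\ell\ge8$, we have $R<1/5$, since $R=0.068\ldots$ at $\ell=8$. Also $Y\ge\ell-1$. Hence $\theta\ge3/10$.

Thus $\theta\ge3/10$ always, and $\theta\ge5/12$ for $\ell\le2$.

For $\ell\le2$, the series gives $E_2(\ell)\le1/(2-2\ell/3)$. So $1/c=\ell+1/E_2(\ell)\ge2+\ell/3$, and
$$Y\ge\frac13+\frac2{3c}\ge\frac53+\frac{2\ell}9.$$
Together with $R-\frac12\ge(3-\ell)/2$, this gives $\theta\le\frac12+\frac\ell9\le\frac{13}{18}$.

For $\ell\ge2$, the value $\theta=1$ is impossible, since it would give $U'(\ell)=\beta K'(\ell)-I_{\nu'}'(-\ell)<0$. By continuity, $\theta<1$ for all $\ell$.

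**Step 4: A differential inequality.** Put
$$a=1-2\nu\in(0,1),\qquad a'=(1-2\nu')_+,\qquad p=a-a',\qquad\mathcal D=(\partial_x-a)(\partial_x+a').$$
Since $U(\ell)=U'(\ell)=0$,
$$U(x)=\int_\ell^x\frac{e^{a(x-t)}-e^{-a'(x-t)}}{a+a'}\,\mathcal DU(t)\,dt.$$
So $U\ge0$ on any interval containing $\ell$ on which $\mathcal DU\ge0$. By (19),
$$\mathcal DU\ge-\frac\beta{360}(1-px)_++\beta aa'(c^2-K)+(1-\theta)J_1+\theta J_2, \tag{21}$$
where the nonnegative functions $J_1,J_2$ are
$$J_1=\frac12\int_0^1(1-s)(s+a')(s-a)^2e^{sx}ds,\qquad J_2=\frac12\int_0^1(1-s)(s+a)(s-a')^2e^{-sx}ds .$$

**Step 5: The case $\ell\le2$.** Here $c\ge1/3$, so $c^2>K$. Also $\beta<0.35$ and $\kappa>0.3$. By (20), $p\le a<0.6$. If $a'=0$, then $p>0$. Otherwise
$$p=2(1-2E)-2\beta\kappa(2-\kappa-2c)>-0.42.$$

For every real $t$,
$$\int_0^1s(1-s)(s-t)^2ds\ge\frac1{120},\qquad\int_0^1s^2(1-s)(s-t)^2ds\ge\frac1{300}.$$
Hence $\frac1{240}+\frac{|x|}{600}$ is a lower bound for $J_1$ when $x\ge0$, and for $J_2$ when $x\le0$. Since $1-\theta\ge5/18$ and $\theta\ge5/12$, the right side of (21) is positive for all $x$.

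**Step 6: The case $\ell\ge2$ and $\beta\le4$.** Here $a'=0$ and $p=a\in[3/7,1)$. The measure defining $J_2$ has mass $\frac1{40}+\frac a{24}\ge\frac3{70}$ and mean $\bar s\in[\frac35,\frac23]$.

Put $t=\bar s/a\in[\frac35,\frac{14}9]$, so that $te^{1-t}>7/8$. Jensen's inequality and $e^y\ge ey$ give
$$J_2\ge\frac3{70}e^{-\bar sx}\ge\frac3{70}\,te^{1-t}(1-ax)_+\ge\frac3{80}(1-ax)_+ .$$
Since $\frac3{10}\cdot\frac3{80}>\frac4{360}$, the right side of (21) is again nonnegative for all $x$.

**Step 7: The case $\beta>4$.** Here $\ell>7$, $c<1/\ell$, $a'=0$ and $a>5/7$. By (21), $\mathcal DU\ge0$ on $[7/5,\infty)$, so $U\ge0$ there. For the remaining $x$, we use
$$U(x)\ge\beta(K(x)-c^2)-0.7E_3(x)+0.3I_{1/2}(-x),$$
whose last term is positive.

- If $0\le x\le7/5$, then $K>0.08$ and $E_3<1/4$. So $U>4(0.08-\frac1{49})-0.175>0$.
- If $-7\le x\le0$, then $K>2.5/49$ and $E_3\le1/6$. So $U>\frac6{49}-\frac7{60}>0$.
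- If $x=-t\le-7$, then $K\ge5/(14t)$, $E_3(-t)\le1/(2t)$ and $I_{1/2}(t)\ge e^{t/2}/12$. So
$$U(x)\ge\beta\Big(\frac1{4t}-c^2\Big)+\frac{e^{t/2}}{40}.$$
This is positive for $t\le\ell^2/4$. For larger $t$, it is positive because
$$\beta c^2\le Q\le\frac{e^\ell}{\ell^4}\le\frac{e^{\ell^2/8+2}}{7^4}<\frac{e^{t/2}}{40}.$$

Thus $U\ge0$ in all cases. The remaining assertions of the lemma follow from (20) and Step 3. ∎
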